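\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\slth}{\widehat{\mathfrak{sl}}_2}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ft}{\widetilde{\mathcal{F}}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Zh}{\widehat{\mathcal{Z}}}
\newcommand{\vb}{\overline{v}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title[Leading terms and the functional model]
{Leading terms and the functional model for the tensor product of
level $1$ and level $-1$ modules of $U_q(\slth)$}
\author{Claude}
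\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Jimbo, Kashiwara, Miwa, Mukhin and Takeyama identified a completion of
the $U_q(\slth)$-module $V(\Lambda_i)\otimes V(-\Lambda_j)$ with a space of
sequences of polynomials. At $q=\sqrt{-1}$ these are the $\infty$-cycles of
the theory of form factors. We give an elementary proof of their theorem by
following lexicographic leading terms under divided powers of the Chevalley
generators. Apart from $\mathfrak{sl}_2$-theory, it uses only Lusztig's
presentation of the tensor product and the principally specialized level one
character. The same argument treats generic $q$ and every non-zero complex
value of $q$, and it produces a monomial basis of the tensor product adapted
to the filtration.
\end{abstract}
\maketitle

\section{Introduction}

Fix $i\in\{0,1\}$. An \emph{$\infty$-cycle} of weight $m\in\Z$ is a sequence of
functions $P_{n,l}(X_1,\dots,X_l|z_1,\dots,z_n)$, indexed by the pairs
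$n,l\ge0$ with $n-2l=m$, such that
\begin{enumerate}
\item $P_{n,l}$ is a skew-symmetric polynomial in the $X_a$, of degree less
than $n$ in each of them;
\item its coefficients are symmetric Laurent polynomials in the $z_k$ over
$\C$;
\item consecutive members are linked by
\begin{multline}\label{skewlink}
P_{n+2,l+1}(X_1,\dots,X_l,z^{-1}|z_1,\dots,z_n,z,-z)\\
=z^{-n-1+i}\prod_{a=1}^l(1-z^2X_a^2)\cdot P_{n,l}.
\end{multline}
\end{enumerate}
Inserted into hypergeometric integrals, these sequences give form factors of
the sine-Gordon and $SU(2)$ invariant Thirring models \cite{S,JMMT}. Jimbo,
Miwa, Mukhin and Takeyama \cite{JMMT} let $U_{\sqrt{-1}}(\slth)$ act on them.
On the evidence of characters, they conjectured that the resulting module is a
tensor product of modules of levels $1$ and $-1$.

The conjecture and its analog for generic $q$ are the main results of
Feigin, Jimbo, Kashiwara, Miwa, Mukhin and Takeyama
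\cite[Theorems 3.7 and 3.9]{F}. They filter
$M=V(\Lambda_i)\otimes V(-\Lambda_j)$ by submodules $F_n$ generated by tensor
products of extremal vectors, and identify the completion of $M$ with the space
of sequences. Their proof bounds the weights of $F_n/F_{n+2}$ by means of the
bosonic realization and the coproduct of the Drinfeld generators. It obtains
the $P_{n,l}$ from matrix elements of products of intertwining operators, and
it uses global crystal bases to specialize $q$ and to show that
$\bigcap F_n=0$. Surjectivity is deduced from the theorem of \cite{JMT,JMMT}
that, at $q=\sqrt{-1}$, the space $W_n$ of minimal cycles is a cyclic module.
We know of no other proof.

In this paper we prove these theorems without any of those tools
(Theorems \ref{thm:main} and \ref{thm:skew}). Let us describe the argument.
The weight functions of Tarasov and Varchenko identify polynomials in the $X_a$
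with vectors in a tensor product of $n$ evaluation modules, and we write these
vectors as rational functions of $x_k=z_k^{1/2}$. Each of the two descriptions
makes one half of the proof easy.

In the variables $X_a$, the generators $e_1$ and $f_0$ act by sending one
variable to $0$ or to $\infty$. By $\mathfrak{sl}_2$-theory, the relations and
intertwining properties that we need can be checked on these two generators
alone. This gives the map from $M$ to the space of sequences.

In the variables $x_k$, under a parity condition, $e_s^{(r)}$ multiplies the
leading monomial by $x_1\cdots x_r$, and $f_s^{(r)}$ divides it by
$x_{n-r+1}\cdots x_n$. Products of divided powers therefore give families of
vectors with distinct leading monomials. One dimension count shows that such
vectors span $W_n$. A second gives a basis of $M$, indexed by the finite sets
$S\subset\Z$ with $\#S\equiv i-j\bmod2$, in which $F_n$ is spanned by the
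vectors with $\#S\ge n$. The theorems follow from these two facts.

Several ingredients come from earlier work. The polynomial \eqref{Omega}, the
passage from the graded pieces to the completion, and the change of variables
at $q=\sqrt{-1}$ are taken from \cite{F}; we prove what we use about them.
Lemma \ref{lem:TV} is a form of the familiar triangularity of weight functions
\cite{TV}, cf.\ \cite[Lemma 3.1]{F}. The relation between $\SG_n$-invariant
vectors and partially symmetric Laurent polynomials is known from the
$K$-theory of Grassmannians \cite{RTV}. The labelling of the basis of an
evaluation module by one integer is that of \cite{KMS}, and triangular products
of divided powers are used in the Fock space by Lascoux, Leclerc and Thibon
\cite{LLT}. Our second count is a relative of the character identity in
\cite{JMMT}. For filtrations of this kind in other types and levels, which we
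do not treat, see \cite{BN} and, for current algebras, \cite{KL}.

Section \ref{sec:ext} fixes the notation, introduces the filtration and proves
the rule for leading terms. Section \ref{sec:model} states the theorems,
reduces them to three propositions, and proves the latter.

\section{Extremal vectors and leading terms}\label{sec:ext}

\subsection{Notation}
Our conventions are those of \cite{F}. Put $K=\C(q)$ and $A=\C[q,q^{-1}]$. The
$K$-algebra $U_q=U_q(\slth)$ has the Chevalley generators
$e_s,f_s,t_s^{\pm1}$, whose index we read modulo $2$, and the scaling element
$D^{\pm1}$. The elements $t_s$ and $D$ are group-like, and
\[
\Delta(e_s)=e_s\otimes t_s^{-1}+1\otimes e_s,\qquad
\Delta(f_s)=f_s\otimes1+t_s\otimes f_s .
\]
The $A$-subalgebra $U_A$ is generated by $t_s^{\pm1}$, $D^{\pm1}$ and the
divided powers $e_s^{(r)},f_s^{(r)}$.

Fix $i,j\in\{0,1\}$. Let $v_i\in V(\Lambda_i)$ and
$\vb_{-j}\in V(-\Lambda_j)$ be the highest and lowest weight vectors of the
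fundamental integrable modules, and put
$M_A=U_Av_i\otimes_AU_A\vb_{-j}$.

Throughout, $\kk$ is either $K$, or $\C$ with $q$ specialized to an arbitrary
non-zero number. We set
\[
U=U_A\otimes_A\kk,\qquad M=M_A\otimes_A\kk .
\]
The word \emph{weight} means the $\mathfrak{sl}_2$-weight for the index $1$,
unless another index is named. After specialization it refers to the
$\Z$-grading inherited from the $A$-form. The sign $\doteq$ denotes equality up
to a non-zero factor in $\kk$, and $q^*$ is an unspecified power of $q$.

We quote two standard results.

\begin{prop}[{\cite[\S23.3]{L}}]\label{prop:L}
We have $M_A=U_A(v_i\otimes\vb_{-j})$. The $U_q$-module
$V(\Lambda_i)\otimes V(-\Lambda_j)$ is presented by the generator
$u=v_i\otimes\vb_{-j}$ and the relations
\[
t_1u=t_0^{-1}u=q^{i-j}u,\quad Du=u,\quad
f_s^{1+\delta_{s,i}}u=e_s^{1+\delta_{s,j}}u=0\quad(s=0,1).
\]
\end{prop}

Give $f_{s_1}\cdots f_{s_h}v_i$ and $e_{s_1}\cdots e_{s_h}\vb_{-j}$ the
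\emph{height} $h$. This grades the two modules, their $A$-forms and their
specializations.

\begin{prop}[{\cite[\S10.10]{Kac}, \cite[\S33.1]{L}}]\label{prop:char}
In $V(\Lambda_i)$ and in $V(-\Lambda_j)$, the dimension of the subspace of
height $h$ is the number of partitions of $h$ into distinct parts.
\end{prop}

This is the principal specialization of the Weyl--Kac formula. The $A$-forms
are free, so the dimensions are the same over $\kk$.

\begin{lem}\label{lem:sl2}
Consider integrable $U_q(\mathfrak{sl}_2)$-modules over $K$.
\begin{enumerate}
\item A weight preserving linear map which commutes with one of $e,f$ commutes
with the other.
\item Let $a,b\ge0$. A vector of weight $a-b$ is killed by $e^{b+1}$ if and
only if it is killed by $f^{a+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Such modules are direct sums of finite-dimensional simple modules.

(i) If $T$ commutes with $e$, so does $T'=Tf-fT$. Let $u$ be a lowest weight
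vector of weight $-r$. Then $T'u$ has weight $-r-2$ and is killed by $e^{r+1}$,
so it is zero. The vectors $e^ku$ span the module, hence $T'=0$. The other case
is symmetric.

(ii) Both conditions say that the vector lies in the sum of the simple
submodules of highest weight at most $a+b$.
\end{proof}

\subsection{The filtration}
Define extremal vectors by $\xi_{-1}=\xi_0=v_i$, $\eta_{-1}=\eta_0=\vb_{-j}$
and
\[
\xi_r=f_{i-r+1}^{(r)}\xi_{r-1},\qquad
\eta_r=e_{j+r-1}^{(r)}\eta_{r-1}\qquad(r\ge1).
\]
Both have height $r(r+1)/2$. For $r\ge0$, the vectors $\xi_{r-1}$ and $\xi_r$
are the top and the bottom of an $(r+1)$-dimensional
$U_q(\mathfrak{sl}_2)$-module for the index $i-r+1$. The same holds for
$\eta_r$ and $\eta_{r-1}$ with the index $j+r-1$.

For $n\ge0$ with $n\equiv i-j\bmod 2$, put
\[
u_n=v_i\otimes\eta_{n-i},\qquad F_n=Uu_n\subset M .
\]
In \cite{F} these are written $v_i\otimes\vb_{n-i}$ and $F_n^{(i,j)}$. We also
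need the vectors
\[
u_{n,r}=\xi_r\otimes\eta_{n-1-r}\qquad(-1\le r\le n),
\]
among which $u_n=u_{n,i-1}$. For $0\le r\le n$, the two factors of $u_{n,r-1}$
are highest weight vectors for the index $i-r+1$, of weights $r$ and $n-r$.
Hence
\begin{equation}\label{unr}
f_{i-r+1}^{(n)}u_{n,r-1}=q^*u_{n,r}.
\end{equation}
In particular $u_{n,r}\in F_n$ for $0\le r\le n$.

\subsection{Leading terms}
The evaluation module is $V_z=(\kk v_+\oplus\kk v_-)\otimes\kk[z^{\pm1}]$. The
Chevalley generators act $\kk[z^{\pm1}]$-linearly by
\[
e_1v_-=v_+,\quad f_1v_+=v_-,\quad e_0v_+=zv_-,\quad f_0v_-=z^{-1}v_+,
\]
the remaining values of $e_s,f_s$ on $v_\pm$ being zero, and by
$t_1v_\pm=t_0^{-1}v_\pm=q^{\pm1}v_\pm$. The element $D$ replaces $z$ by $qz$.
We identify $V_z$ with $\kk[x^{\pm1}]$ by
\[
z^rv_-=x^{2r},\qquad z^rv_+=x^{2r+1}.
\]
Then $V_z^{\otimes n}=\kk[x_1^{\pm1},\dots,x_n^{\pm1}]$, with $z_k=x_k^2$.
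Extending the scalars to $\kk(z_1,\dots,z_n)$, we obtain an action of $U$ on
$\kk(x_1,\dots,x_n)$.

Put $x_J=\prod_{k\in J}x_k$ and $\xx=x_1\cdots x_n=v_+^{\otimes n}$. For
$\mu\in\Z^n$ the coproduct gives
\begin{equation}\label{divided}
e_s^{(r)}x^\mu=\sum_Jq^*x_Jx^\mu,\qquad
f_s^{(r)}x^\mu=\sum_Jq^*x_J^{-1}x^\mu .
\end{equation}
Here $J$ runs over the $r$-element subsets of $\{k\mid\mu_k\equiv s-1\bmod 2\}$
in the first sum, and of $\{k\mid\mu_k\equiv s\bmod 2\}$ in the second.

Order $\Z^n$ lexicographically. For a non-zero polynomial $g$, let $\ld g$ be
the largest $\mu$ such that $x^\mu$ occurs in $g$, and set
$\ld(g/g')=\ld g-\ld g'$. If one term of a sum of rational functions has a
larger $\ld$ than all the others, it determines the $\ld$ of the sum. In
particular, functions with distinct $\ld$ are linearly independent over $\kk$.

\begin{lem}\label{lem:lead}
Let $g\in\kk(x_1,\dots,x_n)$ be non-zero, with $\ld g=\mu$.
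\begin{enumerate}
\item If the first $r$ entries of $\mu$ are $\equiv s-1\bmod2$, then
$e_s^{(r)}g\ne0$, and its $\ld$ is obtained by adding $1$ to these entries.
\item If the last $r$ entries of $\mu$ are $\equiv s\bmod2$, then
$f_s^{(r)}g\ne0$, and its $\ld$ is obtained by subtracting $1$ from these
entries.
\end{enumerate}
\end{lem}
\begin{proof}
Write $g=\sum_\sigma g_\sigma$ with $\sigma\in\{0,1\}^n$ and
$g_\sigma\in x^\sigma\kk(z_1,\dots,z_n)$. The non-zero $g_\sigma$ have distinct
$\ld$, so one of them has $\ld$ equal to $\mu$ and the others are smaller. By
\eqref{divided}, $e_s^{(r)}g$ is a sum of terms $q^*x_Jg_\sigma$. The
hypothesis says that the term with the largest $g_\sigma$ and with
$J=\{1,\dots,r\}$ occurs. It is larger than every other term. This proves (i),
and (ii) follows in the same way with $J=\{n-r+1,\dots,n\}$.
\end{proof}

For $p\in\Z$ and a partition $\lambda$ with column lengths
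$\lambda'_1\ge\lambda'_2\ge\cdots$, put
\[
\ee^p_\lambda=\cdots e_{p+2}^{(\lambda'_2)}e_{p+1}^{(\lambda'_1)},\qquad
\ff^p_\lambda=\cdots f_{p-1}^{(\lambda'_2)}f_{p}^{(\lambda'_1)} .
\]
Suppose that $\lambda$ has at most $n-r$ parts and $\nu$ has at most $r$ parts.
Applying Lemma \ref{lem:lead} one column at a time, we get
\begin{equation}\label{monomial}
\ld\bigl(\ee^p_\lambda\ff^p_\nu\,\xx^p\bigr)
=(p+\lambda_1,\dots,p+\lambda_{n-r},\,p-\nu_r,\dots,p-\nu_1).
\end{equation}

\section{The functional model}\label{sec:model}

\subsection{Weight functions}
For $n,l\ge0$, let $\F_{n,l}$ consist of the symmetric polynomials
$P(X_1,\dots,X_l)$ over $\kk[z_1^{\pm1},\dots,z_n^{\pm1}]$ which have degree
less than $n$ in each $X_a$ and, if $l\ge2$, satisfy
\begin{equation}\label{wheel}
P|_{X_1=z_k^{-1},\,X_2=q^2z_k^{-1}}=0\qquad(1\le k\le n).
\end{equation}
Put $\F_n=\bigoplus_l\F_{n,l}$, and give $\F_{n,l}$ the weight $n-2l$. The group
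$\SG_n$ acts on $\F_n$ by permuting the $z_k$.

For $J=\{m_1<\dots<m_l\}\subset\{1,\dots,n\}$, let $v_J\in V_z^{\otimes n}$
have $v_-$ in the places $J$ and $v_+$ elsewhere. The weight functions
\cite{TV}, normalized as in \cite{F}, are
\begin{gather*}
w_J=\Sym\Bigl(G_{m_1}(X_1)\cdots G_{m_l}(X_l)
\prod_{a<b}\frac{q^{-1}X_a-qX_b}{X_a-X_b}\Bigr),\\
G_m(X)=q^{m-n}\prod_{k<m}(1-q^{-2}z_kX)\prod_{k>m}(1-z_kX),
\end{gather*}
where $\Sym$ is the sum over the permutations of the $X_a$. Let $\Cc_n$ be the
map $v_J\mapsto w_J$, extended linearly over the Laurent polynomials in the
$z_k$. Put
\[
\Theta_n=\prod_{k<k'}(1-q^2z_{k'}/z_k).
\]
These definitions make sense with $\kk$ replaced by any integral domain $R$
over $A$.

\begin{lem}\label{lem:TV}
Over any such $R$, the map $\Cc_n$ is injective, and
\[
\Theta_n\F_n\subset\Cc_n(V_z^{\otimes n})\subset\F_n .
\]
\end{lem}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $\F'_l$ be the space
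$\F_{n-1,l}$ in the variables $z_2,\dots,z_n$ over the ring $R[z_1^{\pm1}]$.
For $Q'\in\F'_l$ and $Q\in\F'_{l-1}$, put
\begin{align*}
\alpha_+Q'&=Q'\prod_{a=1}^l(1-q^{-2}z_1X_a),\\
\alpha_-Q&=\sum_{a=1}^lG_1(X_a)\,Q(X_1,\dots,\widehat{X_a},\dots,X_l)
\prod_{b\ne a}(1-q^{-2}z_1X_b)\frac{q^{-1}X_a-qX_b}{X_a-X_b}.
\end{align*}
The definition of $w_J$ says that
$\Cc_n(v_\pm\otimes v)=\alpha_\pm\Cc_{n-1}(v)$.

Clearly $\alpha_+Q'\in\F_{n,l}$. The function $\alpha_-Q$ is symmetric, with at
most simple poles on $X_a=X_b$, so it is a polynomial. Its degree in each
variable is less than $n$. Make the substitution \eqref{wheel} in it. If $k=1$,
the terms with $a\ne2$ vanish because of the factor $1-q^{-2}z_1X_2$. If $k>1$,
they vanish because of $G_1(X_1)$ or of $Q$. The term $a=2$ vanishes because of
$q^{-1}X_2-qX_1$. (When $q^2=1$ the fractions are constants, and this term
equals the term $a=1$.) Thus $\alpha_-Q\in\F_{n,l}$, which gives the second
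inclusion.

For $l=0$ nothing remains to be proved, so let $l\ge1$. At $X_l=q^2/z_1$ we
have
\begin{equation}\label{special}
\alpha_+Q'=0,\qquad \alpha_-Q=\gamma\,Q\prod_{b<l}(1-z_1X_b),
\end{equation}
where $\gamma=q^{2-n-l}\prod_{k>1}(1-q^2z_k/z_1)$. So $\alpha_+Q'+\alpha_-Q=0$
forces $Q=0$ and then $Q'=0$, and $\Cc_n$ is injective.

Let $P\in\F_{n,l}$. By \eqref{wheel}, its value at $X_l=q^2/z_1$ has the form
$Q\prod_{b<l}(1-z_1X_b)$ with $Q\in\F'_{l-1}$. By \eqref{special},
$\gamma P-\alpha_-Q$ vanishes at $X_a=q^2/z_1$ for every $a$, so it equals
$\alpha_+Q'$ with $Q'\in\F'_l$. The induction hypothesis for $Q$ and $Q'$ now
gives the first inclusion.
\end{proof}

Return to the field $\kk$. Let $\Ft_n=\bigoplus_l\Ft_{n,l}$ be obtained from
$\F_n$ by extending the scalars to $\kk(z_1,\dots,z_n)$. By the lemma, $\Cc_n$
gives an identification of vector spaces
\[
\kk(x_1,\dots,x_n)=\Ft_n ,
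\]
which we use without further mention. It defines the action of $U$ on
polynomials considered in \cite{F}. The vector $\xx$ becomes the polynomial
$1\in\F_{n,0}$, and $\F_{n,l}=0$ for $l>n$.

If $P\in\Ft_{n,l}$ is written as $v_+\otimes P_++v_-\otimes P_-$, then
\eqref{special} gives
\begin{equation}\label{Ppm}
\begin{aligned}
P_-&=\frac{q^{n+l-2}\,P(X_1,\dots,X_{l-1},q^2/z_1)}
{\prod_{k>1}(1-q^2z_k/z_1)\prod_{b<l}(1-z_1X_b)},\\
P_+&=\frac{P-\alpha_-P_-}{\prod_{a\le l}(1-q^{-2}z_1X_a)},
\end{aligned}
\end{equation}
with $P_-=0$ when $l=0$.

\begin{lem}\label{lem:ef}
The generators $e_1$ and $f_0$ kill $\Ft_{n,0}$. For $P\in\Ft_{n,l}$ with
$l\ge1$,
\[
e_1P=q^{l-1}P|_{X_l=0},\qquad
f_0P=\frac{(-1)^{n-1}q^{n+l-2}}{z_1\cdots z_n}\,[X_l^{n-1}]P,
\]
where $[X_l^{n-1}]$ extracts the coefficient of $X_l^{n-1}$.
\end{lem}
\begin{proof}
Take $P=w_J$ and put $J_p=J\setminus\{m_p\}$. Grouping the terms of $w_J$
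according to the factor $G_{m_p}$ which contains $X_l$, we find
\begin{align*}
w_J|_{X_l=0}&=\sum_pq^{m_p-n}q^{l-2p+1}w_{J_p},\\
[X_l^{n-1}]w_J&=(-1)^{n-1}z_1\cdots z_n
\sum_pq^{2-m_p-n}q^{2p-1-l}z_{m_p}^{-1}w_{J_p}.
\end{align*}
It remains to compare with $e_1v_J=\sum_pq^{m_p-n+2l-2p}v_{J_p}$ and
$f_0v_J=\sum_pq^{2p-1-m_p}z_{m_p}^{-1}v_{J_p}$.
\end{proof}

\subsection{The spaces $\Zh$ and $W_n$}
From here on, the index $n$ of a component or of a term of a filtration
satisfies $n\equiv i-j\bmod2$. Put $\deg z_k=1$ and $\deg X_a=-1$, so that
$\Cc_n$ preserves degrees. We shift the action of $D$ on $\Ft_n$ by a scalar,
setting
\[
DP=q^{\deg P+((n-i)^2-j)/4}P\qquad\text{for homogeneous }P.
\]

Let $\Zh[m]$ be the space of sequences of polynomials
$P_{n,l}\in\F_{n,l}^{\SG_n}$, where $n,l\ge0$ and $n-2l=m$, such that
\begin{multline}\label{link}
P_{n+2,l+1}(X_1,\dots,X_l,z^{-1}|z_1,\dots,z_n,z,q^2z)\\
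=q^{-l}z^{-n-1+i}\prod_{a=1}^l(1-q^{-2}zX_a)(1-q^2zX_a)\cdot P_{n,l}.
\end{multline}
Put $\Zh=\bigoplus_{m\equiv i-j}\Zh[m]\subset\prod_n\Ft_n$. This is the space
$\Zh^{(i,j)}$ of \cite{F}, where the power of $q$ is normalized differently.
Any system of non-zero constants in \eqref{link} can be turned into any other
by rescaling the $P_{n,l}$. The dependence on $l$ chosen here is the one
compatible with the action, and a further factor depending only on $n$ is
removed by rescaling the modules $\Ft_n$.

Let $W_n=\bigoplus_lW_{n,l}$, where $W_{n,l}$ consists of the
$P\in\F_{n,l}^{\SG_n}$ which, if $n\ge2$ and $l\ge1$, satisfy
\begin{equation}\label{minimal}
P|_{X_1=z_1^{-1},\,z_2=q^2z_1}=0 .
\end{equation}

Since $\Zh$ is a direct sum over the weights, we complete $M$ weight by weight.
Write $M[m]$ and $F_n[m]$ for the subspaces of weight $m$.

\begin{thm}\label{thm:main}
Let $q$ be an indeterminate or any non-zero complex number.
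\begin{enumerate}
\item We have $M=F_{|i-j|}\supset F_{|i-j|+2}\supset\cdots$ and
$\bigcap_nF_n=0$.
\item There is an isomorphism of $U$-modules
$F_n/F_{n+2}\simeq W_n=Uv_+^{\otimes n}$ which sends $u_n$ to
$v_+^{\otimes n}$.
\item The space $\Zh$ is stable under the componentwise action of $U$, and
there is an isomorphism of $U$-modules
\[
\widehat M:=\bigoplus_m\varprojlim_n M[m]/F_n[m]
\ \overset{\sim}{\longrightarrow}\ \Zh .
\]
\end{enumerate}
\end{thm}

For $\kk=K$, part (iii) is \cite[Theorem 3.7]{F}. Part (ii) is
\cite[Theorem 2.3]{F}, where $U_qv_+^{\otimes n}$ is identified with the
extremal weight module $V(n(\Lambda_1-\Lambda_0))$ (see \cite{BN}). That
identification is not used below.

We derive the theorem from three propositions, which are proved in
Sections \ref{subsec:phi}--\ref{subsec:kernel}.

\begin{prop}\label{prop:phi}
There are weight preserving $U$-linear maps $\varphi_n:M\to\Ft_n$ such that
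$\varphi=(\varphi_n)_n$ takes values in $\Zh$ and $\varphi_n(u_n)\doteq\xx$.
\end{prop}

The weight $n$ of $u_n$ does not occur in $\Ft_{n'}$ for $n'<n$. Hence
\begin{equation}\label{vanish}
\varphi_{n'}(F_n)=0\qquad(n'<n).
\end{equation}

\begin{prop}\label{prop:cyclic}
We have $W_n=U\xx$.
\end{prop}

\begin{prop}\label{prop:kernel}
The map $\varphi$ is injective, and
\[
F_n=\{u\in M\mid\varphi_{n'}(u)=0\text{ for all }n'<n\}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Proposition \ref{prop:kernel}. By the three propositions,
$\varphi_n$ maps $F_n$ onto $W_n$ with kernel $F_{n+2}$. This is (ii).

Let $\Zh_n\subset\Zh$ consist of the sequences whose components of index less
than $n$ vanish. By \eqref{link}, taking the $n$-th component embeds
$\Zh_n/\Zh_{n+2}$ in $W_n$. The composition
\[
F_n/F_{n+2}\longrightarrow\Zh_n/\Zh_{n+2}\longrightarrow W_n
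\]
is bijective, so the first arrow is bijective. By induction $\varphi$ induces a
bijection $M/F_n\to\Zh/\Zh_n$ for each $n$. Since
$\Zh[m]=\varprojlim\Zh[m]/\Zh_n[m]$, the $U$-linear map
$\widehat M\to\prod_n\Ft_n$ defined by $\varphi$ is injective with image $\Zh$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:phi}}\label{subsec:phi}
For $n=2l+i-j$, put
\begin{equation}\label{Omega}
\Omega_n=\Omega_n^{(j)}=q^{-l(l-1)/2}\prod_{a=1}^lX_a^{1-j}
\prod_{a<b}(X_a-q^2X_b)(X_a-q^{-2}X_b).
\end{equation}
This polynomial has degree $n-1-i$ in each $X_a$ and belongs to
$\F_{n,l}^{\SG_n}$. Substituting $X_{l+1}=z^{-1}$ in $\Omega_{n+2}$ shows that
the sequence $(\Omega_n)$ satisfies \eqref{link}.

\medskip\noindent\emph{Step 1. The maps $\varphi_n$ for $\kk=K$.}
The vector $\Omega_n$ has weight $i-j$. It is fixed by $D$, since
$\deg\Omega_n=-l(l-j)$. Lemma \ref{lem:ef} gives
\[
e_1^{1+j}\Omega_n=0,\qquad f_0^{2-i}\Omega_n=0 .
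\]
Indeed, $\Omega_n$ vanishes when $1+j$ of its variables are zero, and
$[X_l^{n-1}]\Omega_n$ is zero for $i=1$ and has degree $n-3$ in each remaining
variable for $i=0$. The other two relations of Proposition \ref{prop:L} follow
from Lemma \ref{lem:sl2}(ii). So there is a $U_q$-linear map
$\varphi_n:M\to\Ft_n$ sending $v_i\otimes\vb_{-j}$ to $\Omega_n$.

By Lemma \ref{lem:ef}, the permutations of the $z_k$ commute with $e_1$ and
$f_0$ on $\Ft_n$. By Lemma \ref{lem:sl2}(i) they commute with $f_1$ and $e_0$
too. Hence every $P\in\varphi_n(M)$ is $\SG_n$-invariant. By Lemma
\ref{lem:TV}, $\Omega_n$ lies in the submodule $\Theta_n^{-1}V_z^{\otimes n}$,
so the coefficients of $\Theta_nP$ are Laurent polynomials. By invariance, the
same is true when the order of the variables in $\Theta_n$ is reversed. The two
products are coprime because $q^4\ne1$. Therefore $P\in\F_n^{\SG_n}$.

For $P\in\F_{n+2,l+1}$, put
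\[
LP=q^lz^{n+1-i}\,
\frac{P(X_1,\dots,X_l,z^{-1}|z_1,\dots,z_n,z,q^2z)}
{\prod_{a=1}^l(1-q^{-2}zX_a)(1-q^2zX_a)},
\]
and let $L=0$ on $\F_{n+2,0}$. The conditions \eqref{wheel} for $k=n+1,n+2$
show that the division is exact, so $LP\in\F_{n,l}\otimes K[z^{\pm1}]$.
The map $L$ commutes with $e_1$ and $f_0$ by Lemma \ref{lem:ef}, because
$(1-q^{-2}zX)(1-q^2zX)$ has constant term $1$ and leading coefficient $z^2$.
Explicitly, apart from $z^{n+1-i}$, the scalar factor obtained in either order
is $q^{2l-1}$ for $e_1$ and $(-1)^{n-1}q^{n+2l-2}/(z_1\cdots z_nz^2)$ for
$f_0$.

By Lemma \ref{lem:sl2}(i), the map
$L\varphi_{n+2}:M\to\Ft_n\otimes K[z^{\pm1}]$ commutes with all the $e_s$ and
$f_s$. It agrees with $\varphi_n$ on the generator, so
$L\varphi_{n+2}=\varphi_n$. This says that $\varphi(M)\subset\Zh$.

\medskip\noindent\emph{Step 2. Specialization.}
Let $V_{A,z}$ be the evaluation module over $A$. By Lemma \ref{lem:TV} with
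$R=A$,
\[
\varphi_n(M_A)=U_A\Omega_n\subset\Theta_n^{-1}V_{A,z}^{\otimes n}.
\]
The constant term of $\Theta_n$ is $1$. So $\varphi_n$ specializes to a
$U$-linear map $M\to\Ft_n$ at every value of $q$. Moreover, by Gauss' lemma,
the polynomials in $\varphi_n(M_A)$ have coefficients in
$A[z_1^{\pm1},\dots,z_n^{\pm1}]$. The conditions defining $\Zh$ are therefore
preserved by specialization, and $\varphi(M)\subset\Zh$ over $\kk$.

\medskip\noindent\emph{Step 3. The leading term of $\Omega_n$.}
We claim that
\begin{equation}\label{ldOmega}
\ld\Omega_n=(i+1-n,\ i+2-n,\ \dots,\ i).
\end{equation}
For example, $\Omega_2=X_1=-q^2/(x_1+qx_2)$ when $i=j=0$.

We prove \eqref{ldOmega} by induction on $n$, for both values of $j$ together.
Let $n\ge1$ and $P=\Omega_n^{(j)}$, so that $P=x_1P_++P_-$ as a rational
function. Expand \eqref{Ppm} at $z_1=\infty$. This is compatible with the
identification $\Cc_{n-1}$, which does not involve $z_1$. We find in turn
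\[
P_-=O(z_1^{j-l}),\qquad \alpha_-P_-=O(z_1^{j-1}),\qquad P_+=O(z_1^{-l}),
\]
the second because $z_1$ enters $\alpha_-$ through $l-1$ linear factors. Keeping
the leading terms in the same formulas, we obtain
\begin{align*}
P_-&\doteq z_1^{1-l}\bigl(\Omega^{(0)}_{n-1}+O(z_1^{-1})\bigr)
&&\text{if }j=1,\\
P_+&\doteq z_1^{-l}\bigl(\Omega^{(1)}_{n-1}+O(z_1^{-1})\bigr)
&&\text{if }j=0 .
\end{align*}
As $z_1=x_1^2$ and $1+j-2l=i+1-n$, in both cases
\[
\Omega_n^{(j)}\doteq x_1^{i+1-n}\bigl(\Omega_{n-1}^{(1-j)}+O(x_1^{-1})\bigr),
\]
with $\Omega_{n-1}^{(1-j)}\in\kk(x_2,\dots,x_n)$. This proves \eqref{ldOmega}.

\medskip\noindent\emph{Step 4. The image of $u_n$.}
The case $n=0$ is trivial. For $n\ge1$,
\[
\varphi_n(u_n)=e^{(n-i)}_{j+n-i-1}\cdots e_{j+1}^{(2)}e_j^{(1)}\Omega_n .
\]
Start from \eqref{ldOmega} and use Lemma \ref{lem:lead}. When
$e^{(r)}_{j+r-1}$ is about to act, the first $r$ entries of the leading
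exponent all equal $i+r-n\equiv j+r\bmod 2$, so each of them is raised by $1$.
At the end the leading exponent is $(1,\dots,1)$.

Now $\varphi_n(u_n)$ is a homogeneous element of $\F_{n,0}^{\SG_n}$. It
therefore equals $g\xx$, where $g$ is a homogeneous symmetric Laurent
polynomial in the $z_k$ with $\ld g=0$. No positive power of $z_1$ occurs in
$g$, hence no positive power of any $z_k$. Since $g$ has degree $0$, it is a
non-zero constant. \qed

\subsection{Proof of Proposition \ref{prop:cyclic}}
We have $U\xx=\varphi_n(F_n)\subset W_n$ by \eqref{vanish} and \eqref{link}.
For the converse we first bound $W_{n,l}$ from above. Let
$c(P)\in\kk(z_1,\dots,z_n)$ be the coefficient of
$v_-^{\otimes l}\otimes v_+^{\otimes(n-l)}$ in $P\in\Ft_{n,l}$.

\begin{lem}\label{lem:c}
For all integers $0\le l\le n$, the map $c$ embeds $W_{n,l}$ in
$\kk[z_1^{\pm1},\dots,z_n^{\pm1}]^{\SG_l\times\SG_{n-l}}$.
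\end{lem}
\begin{proof}
Let $P\in W_{n,l}$. Iterating the first formula of \eqref{Ppm} gives
\[
c(P)=q^*\,\frac{P(q^2/z_1,\dots,q^2/z_l)}
{\prod_{a\le l}\prod_{k\ne a}(1-q^2z_k/z_a)},
\]
which is $\SG_l\times\SG_{n-l}$-invariant. We prove the remaining assertions by
induction on $l$, the case $l=0$ being clear.

By \eqref{minimal} and symmetry, the numerator of $P_-$ in \eqref{Ppm} vanishes
at $z_1=q^2z_k$ for each $k>1$. By \eqref{wheel} it vanishes at $X_b=z_1^{-1}$.
So it is divisible by the denominator. The quotient $P_-$ is symmetric in
$z_2,\dots,z_n$. It inherits \eqref{minimal} in these variables, because the
denominator does not vanish under that substitution. Thus
$P_-\in W_{n-1,l-1}\otimes\kk[z_1^{\pm1}]$, and $c(P)=c(P_-)$ is a Laurent
polynomial.

If $c(P)=0$, then $P_-=0$ by induction, so $P$ vanishes at $X_l=q^2/z_1$. By
symmetry it vanishes at the $n$ points $X_l=q^2/z_k$. Its degree in $X_l$ is
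less than $n$, so $P=0$.
\end{proof}

By \eqref{divided} with $r=n$, the module $U\xx$ contains $\xx^p$ for all
$p\in\Z$. For $\mu=(\mu_1\ge\dots\ge\mu_n)\in\Z^n$, put
\[
y_\mu=\ee^{\mu_n}_\lambda\,\xx^{\mu_n}\in U\xx,\qquad\lambda_a=\mu_a-\mu_n .
\]
This is a Laurent polynomial in the $x_k$, homogeneous of degree
$|\mu|=\sum_a\mu_a$, and all its exponents are at least $\mu_n$. By
\eqref{monomial}, $\ld y_\mu=\mu$. So the $y_\mu$ are linearly independent, and
$y_\mu\in W_{n,l}$ where $l$ is the number of even entries of $\mu$.

Fix $l$. For $d,p\in\Z$, let $T_{d,p}$ be the space of homogeneous Laurent
polynomials of degree $d$, with all exponents at least $p$, which are even in
each of $x_1,\dots,x_l$, odd in each of $x_{l+1},\dots,x_n$, and
$\SG_l\times\SG_{n-l}$-invariant. Its basis of orbit sums is indexed by the
finite set
\[
\{\mu_1\ge\dots\ge\mu_n\ge p\ \mid\ |\mu|=d,\
\mu\text{ has exactly $l$ even entries}\}.
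\]
The injective map $P\mapsto c(P)x_{l+1}\cdots x_n$ on $W_{n,l}$ selects the
monomials with these parities. It sends the $y_\mu$ indexed by this set into
$T_{d,p}$, hence to a basis of $T_{d,p}$. By Lemma \ref{lem:c} it sends all of
$W_{n,l}$ into $\sum_{d,p}T_{d,p}$. So the $y_\mu$ span $W_n$. \qed

\subsection{Proof of Proposition \ref{prop:kernel}}\label{subsec:kernel}
Let $S=\{s_1>\dots>s_n\}$ be a finite subset of $\Z$ with
$n\equiv i-j\bmod2$, and put $\|S\|=\sum_a|s_a|$. Let $r$ be the number of its
negative elements. Define partitions $\lambda$ and $\nu$ by
\begin{align*}
s_a&=\lambda_a+n-r-a&&(1\le a\le n-r),\\
-s_{n+1-b}&=\nu_b+r+1-b&&(1\le b\le r),
\end{align*}
and set
\[
B_S=\ee^{i-r}_\lambda\,\ff^{i-r}_\nu\,u_{n,r}\in F_n .
\]
By \eqref{unr} and Proposition \ref{prop:phi},
$\varphi_n(u_{n,r})\doteq\xx^{i-r}$. Hence \eqref{monomial} gives
\begin{equation}\label{ldB}
\ld\varphi_n(B_S)=(s_a+i+a-n)_{1\le a\le n}.
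\end{equation}

\begin{lem}\label{lem:basis}
The vectors $B_S$ form a basis of $M$. If $u=\sum c_SB_S$, and $n$ is the least
cardinality of a set $S$ with $c_S\ne0$, then $\varphi_n(u)\ne0$.
\end{lem}
\begin{proof}
By \eqref{vanish}, $\varphi_n$ kills the terms with $\#S>n$. By \eqref{ldB},
the images of the other terms have distinct leading exponents. This proves the
second assertion, and with it the linear independence.

Let $M^{\le h}$ be spanned by the tensors whose two factors have heights adding
up to at most $h$. The operators $e_s^{(k)}$ and $f_s^{(k)}$ map $M^{\le h}$
into $M^{\le h+k}$. Since
\[
\|S\|=|\lambda|+|\nu|+\frac{r(r+1)}2+\frac{(n-r-1)(n-r)}2,
\]
we have $B_S\in M^{\le\|S\|}$.

The positive elements of $S$ and the absolute values of its negative elements
form an arbitrary pair of partitions into distinct parts. Whether $0\in S$ is
then decided by the parity of $\#S$. By Proposition \ref{prop:char}, the number
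of sets with $\|S\|\le h$ is therefore $\dim M^{\le h}$. So the corresponding
$B_S$ form a basis of $M^{\le h}$, for every $h$.
\end{proof}

The lemma shows that $\varphi$ is injective. If $\varphi_{n'}(u)=0$ for all
$n'<n$, it shows that $u$ is a combination of the $B_S$ with $\#S\ge n$. These
vectors lie in $F_n$: we have $F_{n'+2}\subset F_{n'}$ for all $n'$, because
$v_i\otimes\eta_r=e^{(r)}_{j+r-1}(v_i\otimes\eta_{r-1})$. The opposite inclusion
is \eqref{vanish}. \qed

\medskip
This completes the proof of Theorem \ref{thm:main}.

\subsection{The case of $\infty$-cycles}
Let $\kk=\C$ and $q=\sqrt{-1}$. Denote by $\Zh^{\mathrm{skew}}$ the direct sum,
over $m\equiv i-j\bmod2$, of the spaces of $\infty$-cycles of weight $m$. We
pass to skew-symmetric polynomials as in \cite[\S3.3]{F}.

For $P\in\F_{n,l}$ with $l\ge2$, the polynomial $P(X,-X,X_3,\dots,X_l)$ has
degree at most $2n-2$ in $X$. By \eqref{wheel} it vanishes at the $2n$ points
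$\pm z_k^{-1}$, so it is zero. Thus \eqref{wheel} is equivalent to divisibility
by $\prod_{a<b}(X_a+X_b)$. It follows that
\[
\iota(P)=q^{-l(l-1)/2}\,P\prod_{a<b}\frac{X_a-X_b}{X_a+X_b}
\]
is an $\SG_n$-equivariant bijection from $\F_{n,l}$ onto the space of
skew-symmetric polynomials of degree less than $n$ in each $X_a$. Since
$q^2=-1$, we have
\[
q^{-2l}\prod_{a=1}^l(1+zX_a)^2\,\frac{X_a-z^{-1}}{X_a+z^{-1}}
=\prod_{a=1}^l(1-z^2X_a^2).
\]
So $\iota$ turns \eqref{link} into \eqref{skewlink}, and it gives a bijection
$\Zh\to\Zh^{\mathrm{skew}}$.

The action of $U_{\sqrt{-1}}(\slth)$ on $\infty$-cycles is the action on tensor
products of evaluation modules, carried over by this map
(\cite[\S2.2]{JMMT}, \cite[\S3.3]{F}). The choice of constants in $\iota$ does
not affect the isomorphism class, since two choices which respect the linking
conditions differ by a factor depending only on the weight. Theorem
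\ref{thm:main}(iii) thus contains the conjecture of \cite{JMMT}, which is
\cite[Theorem 3.9]{F}.

\begin{thm}\label{thm:skew}
The map $\iota\circ\varphi$ extends to an isomorphism of
$U_{\sqrt{-1}}(\slth)$-modules from the completion of
$V_{\sqrt{-1}}(\Lambda_i)\otimes V_{\sqrt{-1}}(-\Lambda_j)$ along the
filtration $(F_n)$ onto $\Zh^{\mathrm{skew}}$. \qed
\end{thm}

\end{document}
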